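\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bz}{\boldsymbol\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\lin}{\mathrm{lin}}

\begin{document}

\title{Inverse-square law for the phase diffusion of collective modes in ensembles of oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations of $N$ coupled periodic oscillators, the phase of the collective mode diffuses with a constant $D\sim N^{-2}$, which has been ascribed to weak chaos. We derive this scaling together with its prefactor. An exact identity shows that the part of the global frequency linear in the fluctuations is a total time derivative. The quadratic remainder is driven by resonant pairs of drifting oscillators and gives a phase variance $D_2T/N^2$ over a lag $T$. For the Kuramoto-Sakaguchi model we obtain $D_2$ in quadratures and show that it is positive for Gaussian frequencies. For a general class of rotationally symmetric ensembles, with a stable collective mode and no units on the locking boundary, we prove a central limit theorem with this variance. It holds for regular and random frequency sets at all lags $N^\delta\le T\le N/(\ln N)^C$. On these lags the diffusion requires no chaos. The limit $T\to\infty$ at fixed $N$ is not covered.
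\end{abstract}

\maketitle

\textit{Introduction.}
An oscillator keeps time for as long as it remembers its phase. This also applies to the mean field $Z=|Z|e^{i\Theta}$ of a synchronized population. With infinitely many units it is strictly periodic, whereas with $N$ units the variance of the increment of $\Theta$ over a lag $T$ grows as $DT$. If the units are noisy, then $D\sim N^{-1}$~\cite{PR,BGP,Gottwald}.

Deterministic units were studied numerically by Pikovsky, Bagnoli, and Iubini~\cite{PBI}. They measured $D\sim N^{-\mu}$ with $\mu\approx1$ for chaotic units, $\mu\approx2$ for Kuramoto-Sakaguchi (KS) and Stuart-Landau (SL) ensembles, and $\mu\approx2.5$ for Morris-Lecar neurons. The variance of the global frequency $\dot\Theta$ was of order $N^{-1}$ in every case. They attributed the extra smallness of $D$ to the weakness of chaos in large ensembles and left the question of universality open. Earlier, Nishikawa \textit{et al.}~\cite{N12,N13} had found that the diffusion constant of the time integral of $|Z|$ has no $N^{-1}$ term, with fitted exponents near $2$ in several models. The analytic theories of finite-size fluctuations~\cite{Daido,HBC,OG} give covariances at order $N^{-1}$, where there is no phase diffusion. We know of no derivation of the exponent $2$ and no prediction of the prefactor.

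This Letter supplies both. For the KS model we establish an exact finite-$N$ identity and evaluate it at the leading order in $1/N$, for a general smooth frequency density. We then state a theorem, proved in the Appendix, which controls all errors of this expansion for a class of models that includes KS and SL oscillators. The theorem requires a gap between locked and drifting units, and it reaches lags of order $N$ up to logarithms. In Ref.~\cite{PBI}, $D$ is defined by letting $T\to\infty$ first. For that order of limits we have only the exact identity and a heuristic argument.

\textit{Kuramoto-Sakaguchi ensemble.}
Let $\av{\cdot}$ denote the average over the units, and let $g(\w)$ be the density of natural frequencies. The model is~\cite{SK}
\begin{equation}
\dot\varphi_k=\w_k+\e|Z|\sin(\Theta-\varphi_k-\alpha),\qquad Z=\av{e^{i\varphi}} .
\end{equation}
For reference values $R$ and $\W$ of the amplitude and frequency, put
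\[
h=\e R,\qquad x=\w-\W,\qquad z=i(x-\nu)/h .
\]
Here $\nu=\mathrm{sgn}(x)\sqrt{x^2-h^2}$ for drifting oscillators ($|x|>h$), and $\nu=i\sqrt{h^2-x^2}$ for locked ones ($|x|<h$). We fix $R,\W$ by the usual self-consistency condition~\cite{SK,OW}, imposed on the given sample: $\av z=Re^{i\alpha}$.

Introduce $\rho=|Z|/R-1$ and the vectors $\bv=(\dot\Theta-\W,\rho)$ and $\bx=(1,x)$. The phases $\theta=\varphi-\Theta+\alpha$ and their exponentials $u=e^{i\theta}$ obey
\begin{equation}
\dot\theta=(1+\rho)(x-h\sin\theta)-\bx\cdot\bv,\qquad \av{u-z}=Re^{i\alpha}\rho .
\label{eq:theta}
\end{equation}
We use the M\"obius variable $w=(u-z)/(1+zu)$, cf.~\cite{MMS,OG}. For drifting oscillators $|z|<1$ and $|w|=1$. The relations
\[
x-h\sin\theta=\frac{ih}{2zu}(u-z)(1+zu),\qquad 1+z^2=\frac{2\nu z}{ih},\qquad 1-zw=\frac{1+z^2}{1+zu}
\]
give
\begin{equation}
\dot w=i\nu(1+\rho)w-i\,\bx\cdot\bv\,\frac{(z+w)(1-zw)}{1+z^2}.
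\label{eq:w}
\end{equation}
They also show that $A=(2/h)\ln(1-zw)$ satisfies
\[
\partial_\theta A=(z+w)/\nu,\qquad (x-h\sin\theta)\,\partial_\theta A=u-z .
\]
By Eq.~\eqref{eq:theta}, therefore,
\begin{equation}
\frac{d}{dt}\av A=\bp_0\cdot\bv+Re^{i\alpha}\rho^2-\bv\cdot\av{\bx w/\nu},\qquad
\bp_0=(0,Re^{i\alpha})-\av{\bx z/\nu}.
\label{eq:A}
\end{equation}
Define a complex number $c$ by $c\,\bp_0+\bar c\,\bar\bp_0=(1,0)$. This is possible whenever the self-consistent solution is nondegenerate. Applying the map $\ell(\cdot)=2\,\mathrm{Re}(c\,\cdot)$ to Eq.~\eqref{eq:A}, we obtain
\begin{equation}
\dot\Theta-\W=\frac{d}{dt}\ell(\av A)+\bv\cdot\bY,\qquad
\bY=\ell\big(\av{\bx w/\nu}-(0,Re^{i\alpha}\rho)\big).
\label{eq:exact}
\end{equation}

Identity \eqref{eq:exact} is exact for every $N$, as long as $Z\ne0$ and the locked oscillators keep away from their repelling points $u=-1/z$. Then $\av A$ is bounded, so only $\bv\cdot\bY$ contributes to $D$. Both $\bv$ and $\bY$ vanish in the infinite ensemble and fluctuate at order $N^{-1/2}$. Thus the Green-Kubo formula involves a process of variance $N^{-2}$, and the $N^{-1}$ variance of $\dot\Theta$ belongs to a bounded jitter. Subtracting a total derivative is a classical device~\cite{Gordin}, and $\ell$ plays the role of the collective phase sensitivity~\cite{Kawamura}.

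Since the remainder is quadratic, its leading order needs only linear fluctuation theory, in the manner of Daido~\cite{Daido} and of dressed particles in plasmas~\cite{Rostoker}. At zeroth order, locked oscillators have $w=0$. Drifting ones have $w=e^{i(\psi_k+\nu_kt)}$, with independent uniform angles $\psi_k$. Because
\[
u-z=\sum_{n\ge1}s_nw^n,\qquad s_n=(1+z^2)z^{n-1},
\]
each drifting oscillator is a source at the frequencies $n\nu$. By Eq.~\eqref{eq:w}, a perturbation $\bv e^{ift}$ induces a mean of $w$ with amplitude $ih\,\bx\cdot\bv/[2\nu(\nu-f+i0)]$. It induces no mean of $w^n$ for $n\ge2$. Inserting this response into the constraint in Eq.~\eqref{eq:theta} and into its complex conjugate, we find
\begin{equation}
(\bv,\bY)=\frac1N\sum_{k\ \mathrm{drifting}}\ \sum_{n\ne0}(\bv_n,\bY_n)(\w_k)\,e^{in(\psi_k+\nu_kt)} .
\label{eq:lin}
\end{equation}
For $n\ge1$ and $f=n\nu$, the amplitude $\bv_n$ solves
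\begin{equation}
\bp(f)\cdot\bv_n=s_n,\qquad \overline{\bp(-f)}\cdot\bv_n=0,\qquad
\bp(f)=(0,Re^{i\alpha})-\int\frac{g\,z\,\bx\,d\w}{\nu-f+i0}.
\label{eq:vn}
\end{equation}
The determinant of this $2\times2$ system is proportional to the stability determinant of the infinite ensemble~\cite{OW,DFG}, with the rotational zero divided out. We assume that the state is stable, so it does not vanish. The same response gives
\[
\bY_n=\Big(cM(f)+\bar c\,\overline{M(-f)}-\ell(Re^{i\alpha})\,\mathrm{diag}(0,1)\Big)\bv_n+\bz_n,
\]
\[
M(f)=\frac{ih}2\int\frac{g\,\bx\bx^{T}d\w}{\nu^2(\nu-f+i0)},\qquad \bz_n=\delta_{n1}\,c\,\bx/\nu .
\]
Negative harmonics follow by conjugation.

Now integrate $\bv\cdot\bY$ with a window $\chi(t/T)$, where $\int\chi^2=1$. A pair $j<k$ of drifting oscillators contributes
\begin{equation}
\begin{gathered}
q_{jk}=\frac1{N^2}\sum_{n,m\ne0}\Gamma_{nm}(\w_j,\w_k)\,e^{i(m\psi_k-n\psi_j)}\int\chi(t/T)\,e^{i(m\nu_k-n\nu_j)t}dt,\\
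\Gamma_{nm}(\w,\w')=\bar\bv_n\cdot\bY'_m+\bar\bY_n\cdot\bv'_m ,
\end{gathered}
\label{eq:pair}
\end{equation}
where primes refer to $\w'$. All these terms are uncorrelated, and for large $T$ the squared modulus of the time integral behaves as $2\pi T\delta(m\nu_k-n\nu_j)$. The terms $j=k$ add a variance of order at most $T^2/N^3$, which is negligible for $T\ll N$. The total variance is thus $D_2T/N^2$, with
\begin{equation}
D_2=\pi\sum_{n,m\ne0}\iint_{\mathrm{drifting}}g(\w)g(\w')\,|\Gamma_{nm}|^2\,\delta(n\nu-m\nu')\,d\w\,d\w' .
\label{eq:D2}
\end{equation}
On the resonance $f=n\nu=m\nu'$, the KS amplitude reduces to
\begin{equation}
\begin{gathered}
\Gamma_{nm}=\bar\bv_n\cdot H(f)\bv'_m+\bar\bv_n\cdot\bz'_m+\bar\bz_n\cdot\bv'_m,\\
H(f)=\ell\left(ih\int\frac{g\,\bx\bx^{T}d\w}{\nu\,[(\nu+i0)^2-f^2]}-2Re^{i\alpha}\,\mathrm{diag}(0,1)\right).
\end{gathered}
\label{eq:Gamma}
\end{equation}
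Equations \eqref{eq:vn}, \eqref{eq:D2}, and \eqref{eq:Gamma} determine the prefactor from $g$, $\e$, and $\alpha$ alone.

The constant $D_2$ is strictly positive if, for some $f$, the density is positive at the three points where $\nu=f,\ f/2,\ -f/2$. This includes every Gaussian. Indeed, by Eq.~\eqref{eq:vn}, the vectors $\bv_2$ at $\nu=f/2$ and $\bv_{-2}$ at $\nu=-f/2$ form a basis of $\mathbb C^2$. If the four amplitudes $\Gamma_{\pm2,\pm2}$ vanish, then $H(f)=0$. If $\Gamma_{\pm2,1}$ vanish too, then $\bz_1=0$, which is false. By continuity, some $\Gamma_{nm}$ is nonzero on an interval of $f$.

For a Gaussian $g$, the oscillators near the locking boundary cause no divergence. The density of the $n$th harmonics at frequency $f$ is $g|\nu/(nx)|=O(|f|/n^2)$. Moreover $|s_n|=2|f||z|^n/(nh)$, and $H$ is bounded, as one sees by moving the contour to $\mathrm{Im}\,\w>0$. Hence $\Gamma_{nm}$ stays bounded, and the frequencies $|f|<f_0$ contribute $O(f_0^3)$ to Eq.~\eqref{eq:D2}.

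In one limit the result is elementary. Let $\alpha=0$, let almost all oscillators have $x=0$, and put a small fraction in one drifting band with $0<\nu_{\max}<2\nu_{\min}$. To leading order in this fraction, $\bp=(1/(f-ih),1)$, $c=h/(2i)$, $H=0$, and $\bv_1=s_1(f-ih,1)/2$. Then $\Gamma_{11}=x-\nu$ and
\begin{equation}
D_2\simeq2\pi\int_{\mathrm{band}}g^2\,\frac{\nu}{x}\,(x-\nu)^2\,d\w .
\end{equation}

\textit{Other ensembles of regular units.}
The mechanism does not depend on the sinusoidal coupling. Consider
\begin{equation}
\dot a_k=V(a_k,\w_k,Z),\qquad Z=\av a ,
\label{eq:gen}
\end{equation}
where $a_k$ lies in the complex plane or on the unit circle. We assume that $V$ is real-analytic and that $V(e^{i\beta}a,\w,e^{i\beta}Z)=e^{i\beta}V(a,\w,Z)$. The KS model and the nonlinearly coupled SL model of Ref.~\cite{PBI} have this form. Suppose that the infinite ensemble has a state $Z=Re^{i\W t}$, $R>0$, and that the following conditions hold.

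(A) \emph{Gap.} The density $g$ is $C^\infty$, and its support is covered by finitely many disjoint compact intervals. On each of them, the unit $\dot a=V(a,\w,R)-i\W a$ occupies an attractor that depends continuously on $\w$. It is either an exponentially stable fixed point throughout the interval (locked units), or an exponentially stable cycle of frequency $\nu(\w)$ with $\nu\ne0$ and $d\nu/d\w\ne0$ (drifting units). On the circle, the cycle is the circle itself.

(B) \emph{Linear stability.} Let $K_0(s)$ be the Laplace transform of the $2\times2$ linear response of $\av a$ to the field, for the infinite ensemble in the rotating frame. The only zero of $\det(I-K_0(s))$ in $\mathrm{Re}\,s\ge0$ is a simple one at $s=0$. This is the criterion of Ref.~\cite{DFG}.

(C) \emph{Sampling.} The $\w_k$ lie in the support of $g$. For each interval $J$ of length at most $1/T$, the fraction of the $\w_k$ in $J$ differs from $\int_Jg$ by at most $(NT)^{-1/2}\ln N$.

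Regular sampling by quantiles satisfies (C). By Bernstein's inequality, so does independent sampling, with probability tending to one. As before, $R$ and $\W$ are adjusted to solve the self-consistency condition of the sample. Locked units start at their fixed points. Drifting units start on their cycles, with independent uniform angles $\psi_k$. Probabilities refer to these angles.

\textbf{Theorem.} \emph{Assume (A)--(C). Fix $\delta>0$ and a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. There are a constant $C$ and nonrandom numbers $\Theta_N,\Theta'_N$ such that the following holds as $N\to\infty$ with $N^\delta\le T\le N/(\ln N)^C$.}

\emph{(i) In distribution,}
\begin{equation}
\frac{N}{\sqrt T}\left(\int\chi(t/T)\,\dot\Theta\,dt-\Theta_N\right)\longrightarrow\mathcal N(0,D_2).
\label{eq:clt}
\end{equation}
\emph{The constant $D_2\ge0$ has the form \eqref{eq:D2}. It depends neither on $\chi$, nor on $T$, nor on the sampling. For the KS model it is given by Eqs.~\eqref{eq:vn} and \eqref{eq:Gamma}.}

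\emph{(ii) With probability tending to one, $|\Theta(T)-\Theta(0)-\Theta_N'|\le N^{-1/2}(\ln N)^C$.}

\emph{(iii) With probability tending to one, $|\partial a_j(t)/\partial\psi_k|\le C$ for all $j,k$ and $t\le T$.}

The smooth window in (i) removes the jitter, whose variance $N^{-1}$ would otherwise mask $T/N^2$. Part (ii) needs no window. At the largest lag, it bounds the squared deviation of the plain increment, divided by $T$, by $N^{-2}$ up to logarithms. Part (iii) shows that the diffusion is fully developed before any sensitivity to the initial angles appears. The proof also applies with $|Z|$ in place of $\dot\Theta$ and another constant, which gives the same scaling for the quantity studied in Refs.~\cite{N12,N13}.

The hypotheses are not vacuous. For identical KS oscillators, $\det(I-K_0)=s/(s+\e\cos\alpha)$. By continuity, a narrow locked core together with a small drifting fraction satisfies (A) and (B) for all $\e>0$ and $|\alpha|<\pi/2$. The drifting fraction can be placed so that $D_2>0$.

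The Gaussian KS ensemble violates (A), but only through an arbitrarily small fraction of its oscillators. Multiply $g$ by a smooth cutoff that removes $|\nu|<\nu_0$ and $|\w|>1/\nu_0$, and normalize. A stable state is a nondegenerate self-consistent solution, so it persists, with the cutoff tied to the new $h$ and $\W$. Near the boundary $d\w=\nu\,d\nu/x$. The cutoff therefore changes $\bp(f)$ by Cauchy integrals of uniformly Lipschitz functions with supports of length $O(\nu_0)$, which are $O(\nu_0/(1+|f|))$ in $\mathrm{Im}\,f\le0$. By partial fractions, $f^2H(f)$ changes by $O(\nu_0)$. Hence (B) persists, and the constants given by the theorem converge to the Gaussian value of $D_2$ as $\nu_0\to0$. For the uncut Gaussian, Eq.~\eqref{eq:D2} remains the leading term of an expansion whose error we have not bounded. We have also not checked (B) at the parameter values simulated in Ref.~\cite{PBI}, and the uniform SL density used there would need rounded edges to be smooth as (A) requires.

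\textit{Symmetric Kuramoto model and longer lags.}
For $\alpha=0$ and a symmetric frequency set, Ref.~\cite{PBI} found that strong coupling stabilizes a symmetric state with no phase diffusion. Our positivity argument applies at $\alpha=0$ as well. Under (A)--(C) and the positivity condition, an ensemble started from independent angles therefore diffuses at the rate $D_2/N^2$ at least until $t=N/(\ln N)^C$. Quenching can set in only later. This comparison indicates that some upper limit on $T$ is unavoidable: eventually the fine structure of the sample matters. Such dependence on times of order $N$ has been observed below the synchronization threshold~\cite{KK}.

For $T\gg N$ we can offer only a heuristic count. There remain $O(N)$ pairs detuned by $O(1/N)$, each contributing $O(N^{-2})$ to the global frequency. Suppose that weak chaos, with a Lyapunov exponent of order $1/N$~\cite{PBI,CGP}, decorrelates these pairs roughly independently in a time of order $N$. Then $D\sim N\cdot N^{-4}\cdot N=N^{-2}$. The exponent is unchanged, but the prefactor need not equal $D_2$.

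\textit{Conclusion.}
We have given an analytic account of the high coherence of collective modes formed by periodic oscillators. First, the linear part of the global frequency is exactly a total derivative, so it produces no diffusion at order $N^{-1}$. Second, the diffusion at order $N^{-2}$ comes from resonant pairs of drifting units, with a constant that is explicit for the KS model. Third, on lags up to $N/(\ln N)^C$ this law is proved for all ensembles satisfying (A)--(C). Those with $D_2>0$ form a single universality class with $\mu=2$, and the exponent arises there without chaos. It remains open to prove the law for $T\gg N$ and for densities that touch the locking boundary. The Morris-Lecar ensemble has no rotational symmetry, and its exponent $2.5$ is not explained here.

\appendix
\section{Appendix: Proof of the Theorem}

Put $\kappa=\sqrt{T/N}$. We write $X\lesssim Y$ if $|X|\le(\ln N)^{C'}Y$ for large $N$, with $C'$ independent of the constant $C$ in the theorem. For large $C$, every quantity below that is $\lesssim\kappa$ tends to zero. Complex state variables are treated as real two-vectors. Sums over harmonics converge because the Fourier coefficients of analytic functions decay exponentially. If there are no drifting units, the theorem is trivial.

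\textit{Frame and coordinates.}
Let $Ze^{-i\beta}=R+\eta$, where $\beta(0)=0$ and $\dot\beta=\W+\mathrm{Im}\,\eta$. In the frame rotated by $\beta$,
\begin{equation}
\dot a=V_\eta(a):=V(a,\w,R+\eta)-i(\W+\mathrm{Im}\,\eta)a,\qquad \eta=\av a-R .
\end{equation}
In the uniformly rotating frame, the linearized field perturbation is $\eta+iR\int\mathrm{Im}\,\eta\,dt$. So the response $K$ of $\av a$ to $\eta$ in the infinite ensemble satisfies
\[
I-K(s)=(I-K_0(s))\,\mathrm{diag}(1,1+R/s).
\]
By (B), this matrix is invertible for all $\mathrm{Re}\,s\ge0$. To first order, a constant $\eta$ amounts to a rotation and a shift of $(R,\W)$ by $(\mathrm{Re}\,\eta,\mathrm{Im}\,\eta)$. Thus $K(0)-I$ is the Jacobian of the self-consistency condition, and the implicit function theorem gives the sample values of $R,\W$. They converge to the limiting values, and all bounds below are uniform near these.

Near a cycle we use the asymptotic phase $\psi$ and a transverse Floquet coordinate $y$:
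\begin{equation}
\dot\psi=\nu+F(\psi,y,\eta),\qquad \dot y=-\Lambda y+G(\psi,y,\eta).
\label{eq:nf}
\end{equation}
Here $F=O(|\eta|)$ and $G=O(|\eta|+|y|^2)$ are analytic, and $e^{-\Lambda t}$ decays exponentially. Locked units have no $\psi$, and drifting units on the circle have no $y$.

For an analytic observable $U(\psi,y,\eta)$, which may depend on $\w$, write $U(\psi,0,0)=\sum U_ne^{in\psi}$. Define its centered average and its free noise by
\[
[U]=\av{U-U_0},\qquad \xi_U=\frac1N\sum_k\sum_{n\ne0}U_n(\w_k)e^{in(\psi_k+\nu_kt)} .
\]
In particular $\eta=[a]$ and $\dot\Theta-\W=[\mathrm{Im}(V(a,\w,R+\eta)/(R+\eta))]$. The quantities $\bv$, $\bY$, and $\av A$ in Eq.~\eqref{eq:exact} are also centered averages.

Let $K_U$ be the linear response of $[U]$ to $\eta$ in the infinite ensemble, so that $K=K_a$. It is a constant matrix plus a causal convolution. The kernel consists of exponentially damped terms and of integrals of $ge^{in\nu t}$, $n\ne0$, against smooth functions. By (A), it decays faster than any power of $t$. We use the weighted Paley-Wiener theorem~\cite{GLS}: if a causal kernel is integrable with weight $(1+t)^3$, and $\det(I-K(s))\ne0$ for $\mathrm{Re}\,s\ge0$, then its resolvent kernel $r$ is integrable with that weight. From $r=K+K*r$ we get $r=O((1+t)^{-3})$. Set
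\[
[U]^\lin=\xi_U+K_U(I-K)^{-1}\xi_a .
\]

\textit{Quadratic identity.}
Let $y(t)$ be the unforced solution starting at $(\psi,y)$, and put
\[
U^{(1)}=\sum_{n\ne0}\frac{U_ne^{in\psi}}{in\nu}-\int_0^\infty\big(U(\psi+\nu t,y(t),0)-U(\psi+\nu t,0,0)\big)dt .
\]
This function is analytic, and $U-U_0-V_\eta\cdot\nabla U^{(1)}$ vanishes at $\eta=0$. That difference therefore equals $E\eta$ for an analytic matrix $E$. Averaging gives
\[
[U]=\frac d{dt}[U^{(1)}]+\big(\av{E_0}+[E]\big)\eta .
\]
For $U=a$ the left side is $\eta$, and $\av{E_0}\to K(0)$, as one sees by linearizing this relation in the infinite ensemble and letting $s\to0$. We can thus solve for the linear term $\eta$ and substitute it back. For every $U$ this yields analytic observables $U',E'$ with
\begin{equation}
[U]=\frac d{dt}[U']+[E']\,\eta .
\label{eq:quad}
\end{equation}
In particular, $\dot\Theta-\W=d[U']/dt+\bv\cdot\bY$, where $\bv$ and $\bY$ are centered averages. For the KS model we use the representation \eqref{eq:exact} instead.

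\textit{Norms.}
For functions on $[0,T]$, define spaces $\cB$ and $\cA$ by
\[
\|b\|_\cB=\sup|b|+\|b\|_{L^2}+\sup_{f\in\mathbb R,\,t\le T}\Big|\int_0^tb\,e^{-ifs}ds\Big|,\qquad
\|P\|_\cA=|P(0)|+L\|\dot P\|_\cB ,
\]
where $L$ is a large constant times $\ln N$. The $\cB$ norm is unchanged by a factor $e^{i\lambda t}$ and is not increased by a delay. Convolutions with integrable causal kernels are therefore bounded on $\cB$. Also $\|bb'\|_\cB\le\|b\|_\cB\|b'\|_\cB$, by the Cauchy-Schwarz inequality.

Put $\tau(\lambda)=\min(T,1/|\lambda|)$. If $b,b'$ are cut off at time $t$, then
\[
\int_0^tb(s)e^{-ifs}\int_0^sb'\,ds'\,ds=\frac1{2\pi}\int\hat b(f-\lambda)\,\hat b'(\lambda)\,\hat 1_{[0,T]}(\lambda)\,d\lambda,\qquad |\hat1_{[0,T]}|\le2\tau .
\]
Use the supremum bounds on $\hat b,\hat b'$ for $|\lambda|\le1$, and Plancherel's theorem for $|\lambda|>1$. This gives $\|b\int_0^tb'\|_\cB\le L\|b\|_\cB\|b'\|_\cB$, and hence
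\begin{equation}
\|Pb\|_\cB\le\|P\|_\cA\|b\|_\cB,\qquad\|PQ\|_\cA\le2\|P\|_\cA\|Q\|_\cA .
\label{eq:alg}
\end{equation}

A third space describes the influence of a single unit. Call $S(t)e^{i\lambda t}$ a \emph{line} if $\|S\|_\cA\le1$. The unit ball of $\cW_0$ is the uniformly closed convex hull of all lines and of the unit ball of $\cB$. The space $\cW$ is defined in the same way, but admits only lines with $|\lambda|\ge\lambda_0:=\frac12\min|\nu|$. By Eq.~\eqref{eq:alg},
\begin{equation}
\|vb\|_\cB\le\|v\|_{\cW_0}\|b\|_\cB\le\|v\|_{\cW}\|b\|_\cB .
\label{eq:WB}
\end{equation}

\textbf{Lemma 1.} \emph{Let $\sigma$ be a positive measure on the drifting intervals, with mass $O(1/T)$ on every interval of length $1/T$. Let $P,Q$ lie in the unit ball of $\cA$. Let $r$ be a delta function or a causal kernel that is $O((1+t)^{-3})$. All three may depend on $\w$. Then}
\begin{equation}
\Big\|\int Pe^{in\nu t}d\sigma\Big\|_\cB\lesssim|n|\qquad(n\ne0),
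\label{eq:sum}
\end{equation}
\emph{and the operators}
\[
\mathcal Ib=\int d\sigma\,Pe^{in\nu t}\int_0^tQe^{im\nu s}b\,ds\quad(n\ne0),\qquad
\mathcal Db=\int d\sigma\,Pe^{in\nu t}\;r*(Qe^{im\nu t}b)
\]
\emph{have norms $\lesssim1+|n|+|m|$ on $\cB$ and on $\cW$. For $\mathcal D$ with $n=m=0$, any bounded measure is allowed.}

The empirical measure of the drifting units qualifies as $\sigma$, by (C). The last sentence of the lemma covers the locked units, and it shows that $K_U$ and $(I-K)^{-1}$ have norms $\lesssim1$ on both spaces.

\emph{Proof.} Integration by parts gives $|\int_0^tPe^{i\lambda s}ds|\le3\tau(\lambda)$. For $n\ne0$, the integral $\int\tau(n\nu-f)\,d\sigma$ is $O(\ln T)$ for all $f$, and $O(1/|f|)$ for $|f|>2|n|\max|\nu|$. With Plancherel's theorem, this proves \eqref{eq:sum}. The bounds on $\cB$ follow from Eqs.~\eqref{eq:alg} and \eqref{eq:sum}, since the inner integral of $\mathcal I$ lies in $\cA$.

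It remains to take a line $b=Se^{i\lambda t}$ with $|\lambda|\ge\lambda_0$. Put $S_1=QS$ and $\Delta=m\nu+\lambda$. For $\mathcal D$, let $r_\Delta(t)=\int_t^\infty re^{-i\Delta s}ds$. Then
\[
r*(S_1e^{i\Delta t})=e^{i\Delta t}\big(r_\Delta(0)S_1-S_1(0)r_\Delta-r_\Delta*\dot S_1\big).
\]
The last two terms are bounded in $\cB$, and they are absent for a delta function. The first contributes a line of frequency $(n+m)\nu+\lambda$. If $n+m=0$, this line is admissible. Otherwise its $\sigma$ integral is bounded in $\cB$ by \eqref{eq:sum}.

For $\mathcal I$, if $|\Delta|\le1/T$, the inner integral has $\cA$ norm $\lesssim T$. Otherwise it equals
\begin{equation}
\frac{S_1e^{i\Delta t}-S_2}{i\Delta},\qquad S_2=S_1(0)+\int_0^t\dot S_1e^{i\Delta s}ds,\qquad\|S_2\|_\cA=\|S_1\|_\cA .
\label{eq:parts}
\end{equation}
We obtain lines of frequencies $n\nu$ and $n\nu+\Delta$, with weights $\lesssim\tau(\Delta)$. We have $\int\tau(\Delta)\,d\sigma\lesssim1$, where the case $m=0$ uses $|\lambda|\ge\lambda_0$. These lines are admissible unless $|\Delta|>\lambda_0$ and $n+m\ne0$. In that case the weight is bounded, and \eqref{eq:sum} applies again. $\square$

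\textit{Sampling errors.}
Define the measures $\mu_j=N^{-1}\sum_ke^{ij\psi_k}\delta_{\w_k}-\delta_{j0}\,g\,d\w$. For $j\ne0$, only drifting units enter. Let $\gamma$ be the smallest number such that
\[
|\mu_j(J)|\le\gamma\,(1+|j|)\,\kappa T^{-1}\ln N
\]
for all $j$ and all intervals $J$ of length at most $1/T$. The case $j=0$ is controlled by (C), and the case $|j|>N$ is trivial. Each of the remaining $O(N^3)$ distinct sums has $O(N/T)$ independent centered terms. By Hoeffding's inequality, the probability of $\gamma>1$ is smaller than any power of $1/N$. The deterministic estimates below hold on the event $\gamma\le2$.

Divide the drifting intervals into boxes of length at most $c_1/T$ in $\nu$, and let $\nu_B$ be an endpoint of box $B$. For a $C^1$ function $\phi(\w)$, summation by parts gives
\[
\Big|\int_B\phi\,\big(T(\nu-\nu_B)\big)^l d\mu_j\Big|\lesssim(1+|j|)\,\|\phi\|_{C^1}\,c_1^l\,\kappa/T .
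\]
Expand $e^{i(\nu-\nu_B)(nt+ms)}$ in powers of $t/T$ and $s/T$, and note that $\|(t/T)^l\|_\cA\lesssim1+l$. We find
\begin{equation}
\begin{gathered}
\int\phi\,e^{i\nu(nt+ms)}d\mu_j=\sum_l d_l\int P_l(t)Q_l(s)\,e^{i\nu(nt+ms)}d\sigma,\\
\sum_l|d_l|\lesssim\kappa\,(1+|j|)\,\|\phi\|_{C^1}\,e^{2c_1(|n|+|m|)} ,
\end{gathered}
\label{eq:box}
\end{equation}
with $\sigma=T^{-1}\sum_B\delta_{\nu_B}$ and with $P_l,Q_l$ as in Lemma 1. We choose $c_1$ so small that the decay of the Fourier coefficients absorbs the exponential. On locked intervals, likewise, $\int\phi\,d\mu_0\lesssim\kappa\|\phi\|_{C^1}$.

\textit{Response to a prescribed field.}
Let $\Phi_U(\eta)$ be the value of $[U]$ when the units are driven by a given function $\eta(t)$. Thus $\Phi_U(0)=\xi_U$.

\textbf{Lemma 2.} \emph{We have $\|\xi_U\|_\cB\lesssim\kappa$. If $\|\eta\|_\cB\lesssim\kappa$, then the derivative $\Phi_U'(\eta)$ differs from $K_U$ by an operator of norm $\lesssim\kappa$, on $\cB$ and on $\cW$.}

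\emph{Proof.} The first claim follows from Eqs.~\eqref{eq:box} and \eqref{eq:sum}. Write $\psi=\psi_k+\nu_kt+\vartheta$. Equation \eqref{eq:nf} becomes $\vartheta=\int_0^tF\,ds$, $y=e^{-\Lambda t}*G$. Expand $F,G$ in Fourier series in $\psi$ and Taylor series in $y,\eta$. By Eq.~\eqref{eq:alg}, these equations define a contraction in $\cA\times\cB$, and
\[
\|\vartheta\|_\cA+\|y\|_\cB\lesssim\kappa
\]
uniformly in $k$. The same bound holds for the derivatives with respect to $\psi_k$ at fixed $\eta$.

The variational equations are
\[
\begin{aligned}
\delta\dot\vartheta&=F_\eta\delta\eta+F_\psi\delta\vartheta+F_y\delta y,\\
\delta\dot y&=-\Lambda\delta y+G_\eta\delta\eta+G_\psi\delta\vartheta+G_y\delta y,\\
\delta U&=U_\psi\delta\vartheta+U_y\delta y+U_\eta\delta\eta .
\end{aligned}
\]
The coefficients $F_\psi,F_y,G_\psi,G_y$ have $\cB$ norm $\lesssim\kappa$. The others differ from their values at $(\psi,0,0)$ by terms of $\cB$ norm $\lesssim\kappa$.

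First drop all these small terms. Then $\av{\delta U}$ is a sum of operators $\mathcal I$ and $\mathcal D$ acting on $\delta\eta$, with $P\propto e^{in(\psi_k+\vartheta)}$ and $Q\propto e^{im(\psi_k+\vartheta)}$. Only $n\ne0$ occurs in $\mathcal I$, because $U_\psi(\psi,0,0)$ has no zeroth harmonic. By Lemma 1, setting $\vartheta=0$ changes the operator by $\lesssim\kappa$. What is left is $\Phi_U'(0)$.

Next restore the dropped terms. If $\|\delta\eta\|_\cB\le1$, they have $\cB$ norm $\lesssim\kappa$. They correct $(\delta\vartheta,\delta y)$ by $\lesssim\kappa$ in $\cA\times\cB$, and hence $\av{\delta U}$ by $\lesssim\kappa$ in $\cB$, by \eqref{eq:sum}. If $\delta\eta$ is an admissible line, the proof of Lemma 1 shows that the uncorrected $\delta\vartheta,\delta y$ of unit $k$ have $\cW_0$ norms at most some $\tau_k\ge1$, with $\av{\tau_k}\lesssim1$ and $\tau_k\lesssim T$. By \eqref{eq:WB}, the dropped terms have $\cB$ norm $\lesssim\kappa\tau_k$. The corrections are then $\lesssim\kappa\tau_k$ in $\cA\times\cB$. They contribute to $\delta U$ elements of $\cB$ and lines of frequencies $n\nu_k$, $n\ne0$. Their average has $\cW$ norm $\lesssim\kappa$.

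Finally, $\Phi'_U(0)-K_U$ is the same sum of operators with $\vartheta=0$, integrated against $\mu_{n+m}$. Its $\mathcal I$ part is $\lesssim\kappa$ by Eq.~\eqref{eq:box} and Lemma 1. Its $\mathcal D$ part consists of $\int_0^tX_s(t)\,\delta\eta(t-s)\,ds$ and a similar instantaneous term, where
\[
X_s(t)=\sum_{n,m}\int\phi_{nm}(\w,s)\,e^{i(n+m)\nu t}d\mu_{n+m}.
\]
The $C^1$ norms of the $\phi_{nm}$ decay exponentially in $s$, $|n|$, and $|m|$. By Eqs.~\eqref{eq:box} and \eqref{eq:sum}, $X_s$ is a constant plus an element of $\cB$, both of size $\lesssim\kappa e^{-c_2s}$ with $c_2>0$. The constant gives a convolution covered by Lemma 1. The rest is covered by \eqref{eq:WB}, after a shift of time by $s$. $\square$

\textit{Self-consistent field.}
By Lemma 2, the map $\eta\mapsto(I-K)^{-1}(\Phi_a(\eta)-K\eta)$ is a contraction on a ball of radius $\lesssim\kappa$ in $\cB$. Its fixed point solves Eq.~\eqref{eq:gen}, so it is the true field. Hence
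\begin{equation}
\|[U]\|_\cB\lesssim\kappa,\qquad\|[U]-[U]^\lin\|_\cB\lesssim\kappa^2 .
\label{eq:b1}
\end{equation}
Write $\partial_k=\partial/\partial\psi_k$. At fixed $\eta$, only unit $k$ depends on $\psi_k$. Therefore $\|\partial_k\xi_U\|_\cW\lesssim1/N$ and $\|(\partial_k\Phi_U)(\eta)-\partial_k\xi_U\|_\cW\lesssim\kappa/N$. Differentiate $\eta=\Phi_a(\eta)$ and $[U]=\Phi_U(\eta)$, and apply Lemma 2 on $\cW$. This gives
\begin{equation}
\|\partial_k[U]\|_\cW\lesssim1/N,\qquad\|\partial_k([U]-[U]^\lin)\|_\cW\lesssim\kappa/N .
\label{eq:b2}
\end{equation}
Since $\tau_j\lesssim T$, the variation $\partial_k\eta$ moves any unit $j$, and also the angle $\beta$, by $\lesssim T/N=\kappa^2$. The direct dependence of unit $k$ on $\psi_k$ is bounded. This proves (iii).

\textit{Reduction to pairs.}
We use the Poincar\'e inequality on the torus, $\mathrm{Var}\,X\le\sum_k\mathbb E(\partial_kX)^2$. Inequalities of this type in the initial data were applied to mean-field dynamics in Ref.~\cite{Duerinckx}; see also~\cite{DSR}. To stay within the event $\gamma\le2$, we multiply $X$ by the cutoff $\min(1,(2-\gamma)_+)$, which is $1$-Lipschitz in each angle. Our functionals are polynomially bounded on that event, so the cutoff adds an error smaller than any power of $1/N$.

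By Eqs.~\eqref{eq:quad}, \eqref{eq:WB}, \eqref{eq:b1}, and \eqref{eq:b2}, we have $\partial_k(\Theta(T)-\Theta(0))\lesssim1/N$. The variance after the cutoff is thus $\lesssim1/N$, and Chebyshev's inequality gives (ii).

For (i), put $I_U(\chi)=\int\chi(t/T)[U]\,dt$. Equations \eqref{eq:quad} and \eqref{eq:b1} give
\[
I_U(\chi)+T^{-1}I_{U'}(\chi')\lesssim\kappa^2 .
\]
Iterate this a fixed number of times, and bound the last integral by $\lesssim T\kappa$. Because $T\ge N^\delta$, we obtain $I_U(\chi)\lesssim\kappa^2$ for every $U$ and every smooth window. The total derivative in $\dot\Theta$ therefore contributes $\lesssim\kappa^2/T=1/N$ to the integral in Eq.~\eqref{eq:clt}. This is $o(\sqrt T/N)$.

Now let $X=\int\chi(t/T)(\bv\cdot\bY-\bv^\lin\cdot\bY^\lin)\,dt$. Since $\|\chi(t/T)\|_\cA\lesssim1$, Eqs.~\eqref{eq:WB}, \eqref{eq:b1}, and \eqref{eq:b2} give $\partial_kX\lesssim\kappa^2/N$. After the cutoff,
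\[
\mathrm{Var}\,X\lesssim\kappa^4/N=\kappa^2\,T/N^2 .
\]
So $X$ affects only the centering $\Theta_N$.

Extending the convolutions in $[U]^\lin$ to all past times gives the stationary form \eqref{eq:lin}, with amplitudes
\[
U_n+K_U(in\nu)\big(I-K(in\nu)\big)^{-1}a_n ,
\]
where $a_n$ are the Fourier coefficients of the cycle. They are smooth in $\w$ and decay exponentially in $n$. For the KS model they are the $\bv_n,\bY_n$ of the main text, since the two calculations describe the same stationary linear response in different frames. The extension changes $[U]^\lin$ by $O(N^{-1/2}(1+t)^{-2})$ in root mean square, and hence changes the quadratic integral by $O(1/N)$ in mean. The diagonal terms $j=k$ are independent and of size $O(T/N^2)$, so their total variance is $O(\kappa^2T/N^2)$. It remains to study $q=\sum_{j<k}q_{jk}$, with $q_{jk}$ from Eq.~\eqref{eq:pair}.

\textit{Gaussian limit.}
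By orthogonality,
\[
\mathrm{Var}\,q=\frac{T^2}{2N^4}\sum_{j\ne k}\sum_{n,m}|\Gamma_{nm}(\w_j,\w_k)|^2\,\big|\hat\chi\big(T(n\nu_j-m\nu_k)\big)\big|^2 .
\]
By (C) and summation by parts on intervals of length $1/T$, the sums over $j,k$ can be replaced by integrals, with an error $\lesssim\kappa T/N^2$. Since $T|\hat\chi(T\lambda)|^2\to2\pi\delta(\lambda)$, we get $\mathrm{Var}\,q=(D_2+o(1))T/N^2$. If $D_2=0$, this proves (i).

For $D_2>0$ we use de Jong's theorem~\cite{deJong}. It concerns sums $q=\sum_{j<k}q_{jk}$ of functions of pairs of independent variables, each with zero mean in either variable. It states that $q/\sqrt{\mathrm{Var}\,q}$ is asymptotically standard normal if
\[
\max_j\sum_k\mathbb Eq_{jk}^2=o(\mathrm{Var}\,q),\qquad \mathbb Eq^4/(\mathrm{Var}\,q)^2\to3 .
\]
Let $B$ be the symmetric matrix with entries $\sup|q_{jk}|$ and zero diagonal. Its entries are $O(T/N^2)$, and by (C) its row sums are $O(1/N)$. Hence $\sum_kB_{jk}^2=O(T/N^3)$, which is the first condition.

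The difference $\mathbb Eq^4-3(\mathrm{Var}\,q)^2$ involves only connected multigraphs with four edges and no vertex of degree one. These are a quadruple edge, two adjacent double edges, a four-cycle, and a triangle with a doubled edge. The first three are closed walks of length four. The last reduces to the second through $2B_{ik}B_{jk}\le B_{ik}^2+B_{jk}^2$. The difference is therefore at most a constant times
\[
\mathrm{tr}\,B^4\le\|B\|^2\sum_{j,k}B_{jk}^2=O(T/N^4)=o\big((\mathrm{Var}\,q)^2\big).
\]
This is the second condition, and (i) follows. $\square$

\end{document}
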